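\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Asymptotics of combinatorial Ricci flows]
{Asymptotics of combinatorial Ricci flows\\ in the absence of circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the combinatorial Ricci flow in Euclidean and hyperbolic background geometry, whether or not a circle pattern exists.
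Each radius is asymptotic to the product of an exponential, a power of time and powers of finitely many iterated logarithms.
The exponents do not depend on the initial metric, and any number of iterated logarithms can occur.
This answers a question of B.~Chow and F.~Luo, whose borderline case was treated by A.~Takatsu.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a connected, oriented, closed surface with $\chi(S)\leq0$.
Let $(T,\Theta)$ be a \emph{weighted triangulation} of $S$, that is, a triangulation $T=(V,E,F)$ together with a function $\Theta:E\to[0,\pi/2]$.
A \emph{metric} is a vector $r\in\R^V_{>0}$.
It gives each triangle of $T$ the shape of the triangle spanned by the centers of three circles whose radii are read from $r$ and whose intersection angles are read from $\Theta$.
The circles are drawn in the Euclidean plane if $\chi(S)=0$ and in the hyperbolic plane if $\chi(S)<0$.
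The \emph{curvature} $K_v(r)$ is $2\pi$ minus the total angle at $v$, and $r$ is a \emph{circle pattern metric} if $K(r)=0$.
To find such metrics, Chow--Luo \cite{CL} introduced the \emph{combinatorial Ricci flow}
\[
\frac{dr_v}{dt}=
\begin{dcases}
-K_v(r)\,r_v, &\text{if $\chi(S)=0$},\\
-K_v(r)\sinh r_v, &\text{if $\chi(S)<0$}.
\end{dcases}
\]
Its convergence is governed by the set function
\[
\phi(U):=2\pi\chi(T[U])-\sum_{f\in F^1_U}(\pi-\Theta(e_f)),\qquad U\subset V.
\]
Here $T[U]$ is the subcomplex spanned by $U$, $F_U^1$ is the set of triangles with exactly one corner in $U$, and $e_f$ is the side of $f$ opposite to that corner.

\begin{theorem}[\cite{Th}, \cite{CL}]\label{CLT}
The following are equivalent.
\begin{enumerate}
\item[(I)] $(T,\Theta)$ carries a circle pattern metric.
\item[(II)] $\phi(U)<0$ for every nonempty proper subset $U$ of $V$.
\item[(III)] The flow converges in $\R^V_{>0}$ for every initial metric.
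\end{enumerate}
\end{theorem}

Chow--Luo \cite[\S7]{CL} asked what happens when (II) fails, and in particular whether every radius has a limit in $[0,\infty]$.
Takatsu \cite[Theorem 1.2]{Ta} studied the \emph{borderline case}, in which the maximum of $\phi$ over the nonempty proper subsets is zero.
Let $Z_T$ be the union of the proper subsets on which $\phi$ vanishes.
She proved that the curvature tends to zero, that the circles centered in $Z_T$ collapse, and that the other radii converge to a circle pattern metric on a smaller triangulation, all after a normalization if $\chi(S)=0$.
Her theorem gives no rates, and it does not apply once $\phi$ takes a positive value.

We remove the hypothesis on $\phi$ and obtain the exact asymptotics.
Write $\log_0t:=t$, $\log_{n+1}t:=\log(\log_nt)$ and $\Lambda_n(t):=\prod_{i=0}^{n-1}\log_it$.
For $\kappa\in\R^V$ and $U\subset V$, put $\kappa(U):=\sum_{v\in U}\kappa_v$.

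\begin{theorem}\label{main}
Let $(T,\Theta)$ be any weighted triangulation of $S$.
There are an integer $m\geq0$, a vector $\kappa\in\R^V$ and nonzero vectors $a_1,\dots,a_m\in\Q^V$, depending only on $(T,\Theta)$, with the following property.
For every combinatorial Ricci flow there are $c\in\R^V_{>0}$ and $\delta>0$ such that, as $t\to\infty$,
\begin{align}
r_v(t)&=c_v\,e^{-\kappa_vt}\prod_{n=1}^m(\log_{n-1}t)^{a_{n,v}}\cdot\bigl(1+O(e^{-\delta\log_mt})\bigr),\label{radii}\\
K(r(t))&=\kappa-\sum_{n=1}^m\frac{a_n}{\Lambda_n(t)}+O\biggl(\frac{e^{-\delta\log_mt}}{\Lambda_m(t)}\biggr).\label{curv}
\end{align}
The vectors $\kappa,a_1,\dots,a_m$ are mutually orthogonal, and the following hold.
\begin{enumerate}
\item $\kappa$ is the vector of least Euclidean norm satisfying $\kappa(U)\geq\phi(U)$ for all $U\subset V$, together with $\kappa(V)=0$ if $\chi(S)=0$.
\item Every angle of every triangle converges, to a limit independent of the initial metric.
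\item If $\chi(S)<0$, then $r(t)$ converges in $\R^V_{\geq0}$ to a limit independent of the initial metric. This limit vanishes exactly on the largest subset of $V$ that maximizes $\phi$.
\end{enumerate}
\end{theorem}

In particular, all radii and all ratios of radii have limits in $[0,\infty]$.
Moreover, the curvature converges either exponentially fast or exactly at the rate $1/t$.
We call $m$ the \emph{depth} of $(T,\Theta)$.
The next theorem sharpens the borderline case and shows that the form of \eqref{radii} cannot be simplified.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item In the borderline case, $\kappa=0$ and $tK(r(t))\to-a_1\neq0$.
If in addition $\chi(S)<0$, then $m=1$ and $r_z(t)\sim c_zt^{-\nu_z}$ for $z\in Z_T$, where $\nu_z\in\Q_{>0}$ and $c_z>0$ are independent of the initial metric.
\item For every $S$ and every $m\geq1$, some weighted triangulation of $S$ has depth $m$.
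If $S$ is a torus, it can be chosen in the borderline case and with $\Theta\equiv\pi/3$.
\end{enumerate}
\end{theorem}

We in fact prove Theorem~\ref{main} on every closed surface, in either of the two background geometries, with a prescribed curvature, and for the obtuse weights of Ge--Hua--Zhou \cite{GHZ}; see Theorem~\ref{MainTheorem}.
Spherical background geometry is not considered.

Analogues of Takatsu's theorem for total geodesic curvatures, with the target on the boundary of the admissible set, are proved in \cite{HLSZ} and \cite{HLTZZ}.
Along the gradient flow of any convex function, the gradient is known to converge to the least-norm point of the closure of its range; see Hirai--Sakabe \cite{HS}.
This accounts for the leading term $\kappa$, but gives no information on the radii with $\kappa_v=0$.
Closest to our method is the work of Haiden--Katzarkov--Kontsevich--Pandit \cite{HKKP}.
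They found expansions in iterated logarithms, with bounded remainder, for a flow attached to a quiver representation; this includes the gradient flows of sums of exponentials $e^{x_u-x_v}$.
We take from them the repeated time change $s=\log t$, the comparison with approximate solutions, and the role of least-norm gradings.
Similar expansions were obtained for linear classifiers by Soudry et al.\ \cite{SHNGS}, and the splitting in Lemma~\ref{split} has a counterpart for logistic regression in Ji--Telgarsky \cite{JT}.
These results do not cover the potential of the combinatorial Ricci flow, and a bounded remainder would not decide whether the radii converge.
Our starting point is that the \emph{Hessian} of this potential can be written without subtraction.
This property alone is inherited under the time change, and it forces an expansion whose remainder converges.

Section 2 collects what we need about weighted triangulations and the flow, including the formula for the Hessian.
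In Section 3 we derive the expansion for a class of convex functions and then prove Theorems \ref{main} and \ref{sharp}.

\section{Preliminaries}
From now on $S$ may have any Euler characteristic, and we fix either the Euclidean or the hyperbolic background geometry.

\subsection{Weighted Triangulation}
As in \cite{Ta}, we only require that $T$ lift to a triangulation of the universal cover.
Two corners of a triangle may thus lie at the same vertex, and corners are counted with multiplicity.
Label the corners of a triangle by $1,2,3$, let $\Theta_i$ be the weight of the side opposite to $i$, and put $\gamma_i:=\cos\Theta_i$.
We allow every $\Theta:E\to[0,\pi)$ such that, in each triangle,
\begin{equation}\label{C1}
\gamma_l+\gamma_i\gamma_j\geq0\qquad\text{for }\{i,j,l\}=\{1,2,3\}.
\end{equation}
This is automatic for weights in $[0,\pi/2]$.
Let $M$ be the symmetric $3\times3$ matrix with $M_{ii}=1$ and $M_{ij}=-\gamma_l$, and let $G$ be its adjugate.
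Then $G_{ii}=\sin^2\Theta_i$ and $G_{ij}=\gamma_l+\gamma_i\gamma_j$, so $G$ is nonzero and has nonnegative entries.

Let $F^j_U$ be the set of triangles with exactly $j$ corners in $U$.
Counting the cells of $T[U]$ gives
\begin{equation}\label{phi}
\phi(U)=2\pi|U|-\sum_{f\in F^1_U}(\pi-\Theta(e_f))-\pi|F_U^2|-\pi|F_U^3|.
\end{equation}

\subsection{Circle Pattern Metrics}
In the Euclidean case we use the coordinates $x_v:=\log r_v$, which range over $\Omega:=\R^V$.
In the hyperbolic case we use $x_v:=\log\tanh(r_v/2)$, which range over $\Omega:=\R^V_{<0}$.
In a triangle, $\theta_i$ denotes the angle at the corner $i$ and $\ell_i$ the length of the opposite side.
Thus $\ell_3^2=r_1^2+r_2^2+2\gamma_3r_1r_2$, or $\cosh\ell_3=\cosh r_1\cosh r_2+\gamma_3\sinh r_1\sinh r_2$, respectively.

\begin{proposition}[{\cite[Lemmas 1.1, 1.4, 1.6]{GHZ}}]\label{exist}
For all positive radii, the lengths $\ell_i$ satisfy the strict triangle inequalities, and $0<\theta_i<\pi-\Theta_i$.
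In the hyperbolic case, $\theta_i\to0$ as $r_i\to\infty$, uniformly in the other two radii.
\end{proposition}

Define $k=(k_1,k_2,k_3)$ and $P$ by
\[
\begin{array}{lll}
k_i:=e^{-x_i}, & P:=\langle Gk,k\rangle & \text{in the Euclidean case},\\
k_i:=\cosh x_i, & P:=\langle Gk,k\rangle-\det M\quad & \text{in the hyperbolic case}.
\end{array}
\]
In the hyperbolic case,
\[
P=\frac12\sum_iG_{ii}\cosh2x_i+2\sum_{i<j}G_{ij}\cosh x_i\cosh x_j+\frac12\Bigl(1+\sum_i\gamma_i^2+4\gamma_1\gamma_2\gamma_3\Bigr).
\]
The last term is nonnegative, because $4|\gamma_1\gamma_2\gamma_3|\leq2|\gamma_1\gamma_2|+2|\gamma_3|\leq1+\sum_i\gamma_i^2$.
In both cases, therefore, $P$ is a nonempty sum of exponentials of linear functions with positive coefficients.
Put
\begin{equation}\label{weights}
w^{\pm}_{ij}:=\frac{(Gk)_l}{2\sqrt P\,\bigl(\cosh(x_i\pm x_j)+\gamma_l\bigr)},\qquad\{i,j,l\}=\{1,2,3\},
\end{equation}
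except that $w^+_{ij}:=0$ in the Euclidean case.
These functions are real analytic on all of $\R^3$.

The next formula rearranges known expressions for the derivatives of the angles (compare \cite[Lemma 1.3]{GHZ} and \cite{GT}).
Since its exact shape matters, we include a proof.

\begin{proposition}\label{hessian}
The matrix $(-\partial\theta_i/\partial x_j)$ is symmetric, has nonpositive off-diagonal entries, and represents the quadratic form
\begin{equation}\label{form}
\sum_{i<j}\bigl\{w^-_{ij}\,(dx_i-dx_j)^2+w^+_{ij}\,(dx_i+dx_j)^2\bigr\}.
\end{equation}
\end{proposition}
\begin{proof}
Consider the hyperbolic case, where $k_i=\coth r_i$ and $\sigma_i:=-\sinh x_i=1/\sinh r_i$.
The matrix $B:=kk^{\top}-M$ has the entries $B_{ii}=\sigma_i^2$ and $B_{ij}=\sigma_i\sigma_j\cosh\ell_l$, and it satisfies $\det B=P$ and $BGk=Pk$.
Put
\[
N:=B_{12}B_{13}-B_{11}B_{23},\quad D_2:=B_{13}^2-B_{11}B_{33},\quad D_3:=B_{12}^2-B_{11}B_{22}.
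\]
The cosine law and the identity $D_2D_3-N^2=B_{11}\det B$ give
\begin{equation}\label{cos}
\cos\theta_1=N/\sqrt{D_2D_3},\qquad \sin\theta_1=\sigma_1\sqrt P/\sqrt{D_2D_3}.
\end{equation}
We have $\partial P/\partial k_2=2(Gk)_2$ and $\partial N/\partial k_2=B_{13}k_1-B_{11}k_3$, so that
\[
P\frac{\partial N}{\partial k_2}=B_{13}(BGk)_1-B_{11}(BGk)_3=N(Gk)_2+D_2(Gk)_3.
\]
Also $dk_2/dx_2=-\sigma_2$ and $B_{12}\pm\sigma_1\sigma_2=\cosh(x_1\pm x_2)+\gamma_3$.
Differentiating \eqref{cos}, we obtain
\[
\frac{\partial\theta_1}{\partial x_2}=\frac{\sigma_1\sigma_2(Gk)_3}{\sqrt P\,D_3}=w^-_{12}-w^+_{12}\geq0,
\qquad
\cosh\ell_3\,\frac{\partial\theta_1}{\partial x_2}=w^-_{12}+w^+_{12}.
\]
For the diagonal entry, place the corner $1$ at the origin of the Poincar\'e disk and apply the Euclidean dilations about the origin.
They preserve $\theta_1$ and the intersection angles, and they move a point at distance $\ell$ from the origin with speed $\sinh\ell$.
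Hence $x_1,x_2,x_3$ change at the rates $1,\cosh\ell_3,\cosh\ell_2$.
This gives $-\partial\theta_1/\partial x_1=\sum_{j=2,3}(w^-_{1j}+w^+_{1j})$, as required.

Finally, replace $x$ by $x-(s,s,s)$ and let $s\to\infty$.
The hyperbolic angles and coefficients converge locally uniformly to the Euclidean ones, which proves the Euclidean case.
\end{proof}

We also need Thurston's estimate; see \cite[\S13.7]{Th}, \cite[Proposition 4.1]{CL} and \cite{Ta}.

\begin{proposition}\label{thurston}
We have $K(U)\geq\phi(U)$ for every metric and every $U\subset V$, with equality for $U=V$ in the Euclidean case.
Suppose that, along a family of metrics, $x_u-x_v\to-\infty$ for all $u\in U$ and $v\notin U$, and in the hyperbolic case also $x_u\to-\infty$ for all $u\in U$.
Then $K(U)\to\phi(U)$.
\end{proposition}
\begin{proof}
By \eqref{phi}, $K(U)-\phi(U)$ is a sum of nonnegative terms.
With the corners in $U$ labeled first, these are $\pi-\Theta_1-\theta_1$ for $f\in F^1_U$, $\pi-\theta_1-\theta_2$ for $f\in F_U^2$, and $\pi-\theta_1-\theta_2-\theta_3$ for $f\in F_U^3$.
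Consider a family as in the statement.
For $f\in F^1_U$ we have $k_1/k_2,k_1/k_3\to\infty$, so $\cos\theta_1\to-\gamma_1$ by \eqref{cos} or by the Euclidean cosine law.
For $f\in F_U^2$ we have $\ell_3/\ell_1\to0$ and $\ell_3/\ell_2\to0$, so $\theta_3\to0$.
In the hyperbolic case, the area of $f\in F_U^2\cup F_U^3$ tends to zero because $\ell_3$ does.
Thus every term tends to zero.
\end{proof}

\subsection{Combinatorial Ricci Flow}
Fix a target $\bar K\in\R^V$, with $\bar K(V)=2\pi\chi(S)$ in the Euclidean case and $\bar K_v<2\pi$ for all $v$ in the hyperbolic case.
We study the flow
\begin{equation}\label{flow}
\dot x=\bar K-K(x).
\end{equation}
For $\bar K=0$ it is the flow of the introduction.

The form \eqref{form} is real analytic on $\R^3$ and is a Hessian on the negative octant.
The integrability conditions therefore hold everywhere.
So \eqref{form} is the Hessian of a convex function $\psi_f$ on $\R^3$, which we normalize by $\nabla\psi_f=-(\theta_1,\theta_2,\theta_3)$ where the angles are defined.
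Let $\iota_f:\R^V\to\R^3$ read off the coordinates at the corners of $f$, and put
\begin{equation}\label{potential}
\psi(x):=\sum_{f\in F}\psi_f(\iota_fx)+\sum_{v\in V}(2\pi-\bar K_v)x_v.
\end{equation}
Then $\psi$ is convex on all of $\R^V$ and $\nabla\psi=K-\bar K$ on $\Omega$.
The gradient flow of a smooth convex function exists for all $t\geq0$.
In the hyperbolic case, Proposition~\ref{exist} gives $\ve>0$ such that $K_v>\bar K_v$ whenever $x_v>-\ve$.
A gradient flow of $\psi$ starting in $\Omega$ therefore satisfies
\begin{equation}\label{bounded}
x_v(t)\leq\max\{x_v(0),-\ve\}<0.
\end{equation}
In both cases, then, the solutions of \eqref{flow} are the gradient flows of $\psi$ starting in $\Omega$.

We close this section with standard facts about a smooth convex function $\psi$ on a Euclidean vector space $X$; see \cite[\S\S8, 13, 23]{R}.
The \emph{recession function}
\[
\psi^\infty(d):=\lim_{s\to\infty}\frac{\psi(y+sd)}s=\lim_{s\to\infty}\langle\nabla\psi(y+sd),d\rangle\in(-\infty,\infty]
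\]
does not depend on $y$.
It is the support function of the closure of $\nabla\psi(X)$, which is a convex set.
The function $\psi$ is nonincreasing in the direction $d$ if and only if $\psi^\infty(d)\leq0$, and it is coercive if $\psi^\infty>0$ away from the origin.
Finally, the monotonicity of $\nabla\psi$ implies that any two $C^1$ curves satisfy
\begin{equation}\label{compare}
|x(t)-\tilde x(t)|\leq|x(t_0)-\tilde x(t_0)|+\int_{t_0}^t\bigl(|\dot x+\nabla\psi(x)|+|\dot{\tilde x}+\nabla\psi(\tilde x)|\bigr).
\end{equation}

\section{Asymptotic description of degenerating metrics}
Throughout this section, $X$ is a finite-dimensional Euclidean vector space.
The letters $C$ and $\delta$ denote positive constants that may change from line to line.
They may depend on a direction $d$ or on a given curve, but not on the variables $y,s,t$.

\begin{definition}
Let $\cS(X)$ be the smallest set of positive functions on $X$ that contains $e^\lambda$ and $\cosh\lambda+\gamma$ for all affine functions $\lambda$ and all $\gamma>-1$, and that is closed under sums, products and real powers.
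Let $\cC(X)$ be the set of smooth functions $\psi$ on $X$ with
\begin{equation}\label{class}
D^2\psi=\sum_{j\in J}w_j\,\alpha_j\otimes\alpha_j,\qquad w_j\in\cS(X),\quad\alpha_j\in X\setminus\{0\},
\end{equation}
for a finite set $J$.
We call $\psi\in\cC(X)$ \emph{semistable} if $\psi^\infty\geq0$, or equivalently $\inf|\nabla\psi|=0$.
\end{definition}

The class $\cS$ is preserved by composition with affine maps.
Each function in \eqref{weights} either vanishes identically or lies in $\cS(\R^3)$.
After discarding the zero terms, we see that $\psi_f\in\cC(\R^3)$ and that the potential \eqref{potential} lies in $\cC(\R^V)$.

\begin{definition}
A $C^1$ curve $y:[t_0,\infty)\to X$ is a \emph{quasi-trajectory} of $\psi$ if $\dot y+\nabla\psi(y)=O(e^{-\delta t})$ for some $\delta>0$.
A $C^1$ curve $\rho$ is \emph{negligible} if $|\rho(s)|+|\rho'(s)|=O(e^{-\delta s})$ for some $\delta>0$.
\end{definition}

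If $\rho$ is negligible, then so is $s\mapsto\rho(e^s)$.

\subsection{Key lemmas}
We first describe the functions in $\cS$ and $\cC$ far out along a ray.
We write $\tau'(d;\xi)$ for the one-sided derivative of a function $\tau$ at $d$ in the direction $\xi$.

\begin{lemma}\label{tropical}
Let $w\in\cS(X)$.
Then $\log w$ is Lipschitz, and there is a continuous, positively homogeneous, piecewise linear function $\tau_w$ such that $\log w-\tau_w$ is bounded.
For each $d\in X$ there is $w^d\in\cS(X)$ with $\tau_{w^d}=\tau_w'(d;\cdot)$ and
\begin{equation}\label{ray}
e^{-s\tau_w(d)}w(y+sd)=w^d(y)+O(e^{C|y|-\delta s})\qquad(y\in X,\ s\geq0).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on the construction of $w$.
The claims are immediate for $e^\lambda$.
For $w=\cosh\lambda+\gamma$, the function $\tau_w$ is the absolute value of the linear part of $\lambda$, and $w^d$ is $w$ if $\lambda$ is constant along $d$ and $e^{\pm\lambda}/2$ otherwise.

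The first two claims pass to sums, products and powers, with $\tau$ replaced by the maximum, the sum and a multiple, respectively.
They show that the left-hand side of \eqref{ray} and $w^d(y)$ both lie between $C^{-1}e^{-C|y|}$ and $Ce^{C|y|}$.
Hence \eqref{ray} passes to products and powers.
For $w=w_1+w_2$, let $w^d$ be the sum of those $w_i^d$ for which $\tau_{w_i}(d)=\tau_w(d)$; an omitted summand is absorbed in the error term.
In each case the formula for $\tau_{w^d}$ is the rule for differentiating a maximum, a sum or a multiple.
\end{proof}

For $\psi$ as in \eqref{class} we abbreviate $\tau_j:=\tau_{w_j}$.

\begin{lemma}\label{limit}
Let $\psi\in\cC(X)$ and $\psi^\infty(d)<\infty$.
Then $\tau_j(d)\leq0$ for all $j$.
The limit $\psi^d(y):=\lim_{s\to\infty}\{\psi(y+sd)-s\psi^\infty(d)\}$ exists, belongs to $\cC(X)$, and satisfies
\begin{align}
D^2\psi^d&=\textstyle\sum_{j:\,\tau_j(d)=0}w_j^d\,\alpha_j\otimes\alpha_j,\label{limH}\\
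\nabla\psi(y+sd)&=\nabla\psi^d(y)+O(e^{C|y|-\delta s})\qquad(y\in X,\ s\geq0),\label{limG}\\
\psi^\infty(d+\xi)&=\psi^\infty(d)+(\psi^d)^\infty(\xi)\qquad\text{for all sufficiently small $\xi$}.\label{limR}
\end{align}
\end{lemma}
\begin{proof}
We have
\[
\int_0^\infty\sum_jw_j(sd)\langle\alpha_j,d\rangle^2\,ds=\psi^\infty(d)-\langle\nabla\psi(0),d\rangle<\infty,
\]
so $\tau_j(d)<0$ whenever $\langle\alpha_j,d\rangle\neq0$.
Consequently
\[
\frac{d}{ds}\nabla\psi(y+sd)=\sum_jw_j(y+sd)\langle\alpha_j,d\rangle\alpha_j=O(e^{C|y|-\delta s}).
\]
Integrating twice gives the existence of $\psi^d$, the estimate \eqref{limG}, and $\langle\nabla\psi^d,d\rangle\equiv\psi^\infty(d)$.
By \eqref{limG}, the quantity $\langle\nabla\psi(sd+\alpha_j)-\nabla\psi(sd),\alpha_j\rangle$ stays bounded as $s\to\infty$.
It is at least $C^{-1}e^{s\tau_j(d)}$, so $\tau_j(d)\leq0$.
Now \eqref{ray} shows that $D^2\psi(\cdot+sd)$ converges locally uniformly to the right-hand side of \eqref{limH}.
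To obtain \eqref{limR}, take $y=s\xi$ in \eqref{limG} with $C|\xi|<\delta$, pair with $d+\xi$, and let $s\to\infty$.
\end{proof}

The next lemma removes the linear drift of the flow.

\begin{lemma}\label{drift}
Let $\psi\in\cC(X)$, and let $-a_0$ be the point of least norm in the closure of $\nabla\psi(X)$.
Then $\psi^\infty(a_0)=-|a_0|^2$.
The function $\Phi_1:=\psi^{a_0}+\langle a_0,\cdot\rangle$ is semistable and satisfies $\langle\nabla\Phi_1,a_0\rangle\equiv0$.
For every gradient flow $x(t)$ of $\psi$, the curve $x(t)-ta_0$ is a quasi-trajectory of $\Phi_1$.
\end{lemma}
\begin{proof}
Since $\psi^\infty$ is a support function, the choice of $a_0$ gives $\psi^\infty+\langle a_0,\cdot\rangle\geq0$, with equality at $a_0$.
Hence $\langle\nabla\Phi_1,a_0\rangle\equiv0$, and \eqref{limR} yields, for small $\xi$,
\begin{equation}\label{Phi1}
\Phi_1^\infty(\xi)=\psi^\infty(a_0+\xi)+\langle a_0,a_0+\xi\rangle\geq0.
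\end{equation}
Apply \eqref{compare} to $x(t)$ and $\tilde x(t):=y+ta_0$.
By \eqref{limG} we get $\limsup|x(t)-ta_0|/t\leq|\nabla\Phi_1(y)|$.
As $y$ is arbitrary, $x(t)-ta_0=o(t)$.
The last claim now follows from \eqref{limG}.
\end{proof}

Until the end of Lemma~\ref{dynamics}, we fix a semistable $\Phi\in\cC(X)$ with Hessian \eqref{class}.
The set $R:=\{\Phi^\infty=0\}$ is a closed convex cone.
Let $L$ be its linear span, $R^\circ$ its interior in $L$, and $W:=L^\perp$.
Put
\[
g(y):=\inf_{y+L}\Phi,\quad h:=\Phi-g,\quad J':=\{j\in J\mid\alpha_j\notin W\},\quad\tau:=\max_{j\in J'}\tau_j.
\]

\begin{lemma}\label{split}
We have $g=\Phi^d$ for every $d\in R^\circ$; in particular $\Phi=g$ if $R=L$.
The restriction $g|_W$ has positive definite Hessian and a unique minimum point $p$.

Suppose that $R\neq L$. Then $J'\neq\emptyset$ and $R^\circ=\{d\in R\mid\tau(d)<0\}$.
For $d\in R^\circ$, put
\[
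J_d:=\{j\in J'\mid\tau_j(d)=\tau(d)\},\qquad h_d:=\tau(d)^{-2}\sum_{j\in J_d}\langle\alpha_j,d\rangle^2w_j^d.
\]
Then $h_d>0$, $|\nabla h_d(y)|+|D^2h_d(y)|\leq Ce^{C|y|}$, and for $y\in X$ and $s\geq0$,
\begin{align}
e^{-s\tau(d)}h(y+sd)&=h_d(y)+O(e^{C|y|-\delta s}),\label{h0}\\
e^{-s\tau(d)}\nabla h(y+sd)&=\nabla h_d(y)+O(e^{C|y|-\delta s}).\label{h1}
\end{align}
The Hessian of $h_d$ in the directions of $L$ is $\sum_{j\in J_d}w_j^d\,\pr_L\alpha_j\otimes\pr_L\alpha_j$.
\end{lemma}
\begin{proof}
Let $d\in R$.
Then $\Phi^d\leq\Phi$, and \eqref{limR} gives $(\Phi^d)^\infty(\xi)=\Phi^\infty(d+\xi)\geq0$ for small $\xi$.
If $d\in R^\circ$, it follows that $(\Phi^d)^\infty$ vanishes exactly on $L$.
So $\Phi^d$ is invariant under $L$, whence $\Phi^d\leq g$; the reverse inequality is clear.
It also follows that $g|_W$ is coercive.
By \eqref{limH}, the kernel of $D^2g$ does not depend on the point, so $g$ is affine along every vector of this kernel.
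Coercivity excludes nonzero such vectors in $W$.

Suppose that $R\neq L$.
If $J'$ were empty, then $\Phi$ would be affine along $L$, hence constant along $L$ by semistability, and we would have $R=L$.
For $d\in R$, formula \eqref{limH} shows that $\tau(d)<0$ if and only if $\Phi^d$ is affine along $L$.
Since $(\Phi^d)^\infty\geq0$, this means that $(\Phi^d)^\infty$ vanishes on $L$, that is, $d\in R^\circ$.

Let $d\in R^\circ$.
Both $h(y+sd)$ and $\nabla h(y+sd)$ tend to zero as $s\to\infty$.
Since $g$ is invariant under $L$,
\[
\frac{d}{ds}\nabla h(y+sd)=\sum_{j\in J'}w_j(y+sd)\langle\alpha_j,d\rangle\alpha_j.
\]
Integrating from $s$ to $\infty$ and using \eqref{ray}, we obtain \eqref{h1} with
\[
\Gamma:=\tau(d)^{-1}\sum_{j\in J_d}\langle\alpha_j,d\rangle w_j^d\alpha_j
\]
in place of $\nabla h_d$.
A second integration gives \eqref{h0}, and therefore $\Gamma=\nabla h_d$.
The bounds on the derivatives of $h_d$ hold because each $\log w_j^d$ is Lipschitz.
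In the directions of $L$ we have $D^2h=D^2\Phi$, so $e^{-s\tau(d)}D^2h(\cdot+sd)$ converges locally uniformly to the stated form.
That form is nonzero, so $h_d\not\equiv0$.
By the formula defining $h_d$, this forces $h_d>0$.
\end{proof}

Suppose that $R\neq L$, and put
\[
\Pi:=\{d\in R\mid\tau(d)\leq-1\}\subset R^\circ.
\]
By \eqref{h0}, a vector $d\in R^\circ$ belongs to $\Pi$ if and only if $h(y+sd)=O(e^{-s})$, where $y$ is any fixed point.
Since $h$ is convex on $y+L$, the nonempty closed set $\Pi$ is convex.
Let $a$ be its point of least norm.
By homogeneity $\tau(a)=-1$.
We define the \emph{successor} of $\Phi$ by
\[
\widehat\Phi(z):=\langle a,z\rangle+h_a(p+z),\qquad z\in L.
\]

\begin{lemma}\label{successor}
The successor belongs to $\cC(L)$.
Its Hessian is indexed by $J_a$, and the associated piecewise linear functions are the $\tau_j'(a;\cdot)$.
It is semistable, and
\begin{equation}\label{nextR}
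\{\widehat\Phi^\infty=0\}=\{\xi\in L\mid\langle a,\xi\rangle=0,\ a+\ve\xi\in\Pi\text{ for all small }\ve>0\}.
\end{equation}
\end{lemma}
\begin{proof}
The first two assertions follow from Lemmas \ref{tropical} and \ref{split}.
Let $\xi\in L$.
Since $a\in R^\circ$, we have $a+\ve\xi\in\Pi$ for small $\ve>0$ if and only if $\tau_j'(a;\xi)\leq0$ for all $j\in J_a$.
If this holds, then $h_a(p+s\xi)$ is bounded for $s\geq0$.
Hence $\widehat\Phi^\infty(\xi)=\langle a,\xi\rangle$, which is nonnegative by the minimality of $a$.
If it fails, then $\widehat\Phi^\infty(\xi)=\infty$ by the first assertion of Lemma~\ref{limit}.
\end{proof}

\begin{lemma}\label{dynamics}
Let $y$ be a quasi-trajectory of $\Phi$.
If $R=L$, then $y(t)=c+\rho(t)$ with $c\in p+L$ and $\rho$ negligible.
If $R\neq L$, then
\[
y(t)=a\log t+p+z(\log t)+\rho(\log t),
\]
where $z$ is a quasi-trajectory of $\widehat\Phi$ and $\rho$ is negligible.
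\end{lemma}
\begin{proof}
Put $q:=\pr_Wy-p$ and write
\begin{equation}\label{qeq}
\dot q=-\nabla g(p+q)+b(t),\qquad b=-\pr_W\nabla h(y)+O(e^{-\delta t}).
\end{equation}
By Lemma~\ref{split}, $\langle\nabla g(p+q),q\rangle\geq C^{-1}|q|\min\{|q|,1\}$.
If $b\to0$, it follows that $q\to0$, and that $\frac d{dt}|q|\leq-C^{-1}|q|+|b|$ for large $t$ with $q(t)\neq0$.
If $R=L$, then $h=0$.
So $q$, $\dot q$ and $\pr_L\dot y$ decay exponentially, which proves the first claim.

Let $R\neq L$, and put $\Gamma:=\nabla h_a$ and $A:=D^2(g|_W)(p)$.
Fix $z_0\in L$, put $q_0:=-A^{-1}\pr_W\Gamma(p+z_0)$, and consider $\tilde y(t):=a\log t+p+z_0+q_0/t$.
By \eqref{h1},
\[
t\bigl(\dot{\tilde y}+\nabla\Phi(\tilde y)\bigr)\to a+Aq_0+\Gamma(p+z_0)=\nabla\widehat\Phi(z_0).
\]
Hence \eqref{compare} gives $\limsup|y(t)-a\log t|/\log t\leq|\nabla\widehat\Phi(z_0)|$.
Since $\widehat\Phi$ is semistable and $z_0$ is arbitrary, we conclude that
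\[
y(t)=a\log t+p+q(t)+\zeta(t),\qquad\zeta(t)\in L,\quad|q(t)|+|\zeta(t)|=o(\log t).
\]
Thus $e^{C(|q|+|\zeta|)}\leq t^{o(1)}$, and \eqref{h1} yields
\[
t\nabla h(y)=\Gamma(p+q+\zeta)+O(t^{-\delta}),\qquad|\nabla h(y)|\leq t^{-1+o(1)}.
\]
It follows from \eqref{qeq} that $q=O(t^{-3/4})$.
The bound on $D^2h_a$ then gives $t\nabla h(y)=\Gamma(p+\zeta)+O(t^{-\delta})$.
Projecting the equation for $y$ to $L$, we obtain
\[
t\dot\zeta=-a-\pr_L\Gamma(p+\zeta)+O(t^{-\delta})=-\nabla\widehat\Phi(\zeta)+O(t^{-\delta}).
\]
So $z(s):=\zeta(e^s)$ is a quasi-trajectory of $\widehat\Phi$.

It remains to estimate $\dot q$.
Put $\beta(t):=t^{-1}A^{-1}\pr_W\Gamma(p+\zeta(t))$.
Since $|\dot\zeta|\leq t^{-1+o(1)}$, we have $|\dot\beta|\leq t^{-2+o(1)}$.
Since $|q|^2=O(t^{-3/2})$, equation \eqref{qeq} reads
\[
\dot q=-A(q+\beta)+O(t^{-1-\delta}).
\]
The derivative of $q+\beta$ satisfies the same relation, and $A$ is positive definite.
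Hence $q+\beta=O(t^{-1-\delta})$, and in turn $\dot q=O(t^{-1-\delta})$.
This shows that $\rho(s):=q(e^s)$ is negligible.
\end{proof}

Now let $\psi\in\cC(X)$, and let $a_0$ and $\Phi_1$ be as in Lemma~\ref{drift}.
Denote by $R_n,L_n,p_n$ the objects attached to $\Phi_n$.
As long as $R_n\neq L_n$, let $\Pi_n$ and $a_n$ be the corresponding set and point, and put $\Phi_{n+1}:=\widehat{\Phi_n}$.
By \eqref{nextR},
\[
0\neq a_n\in L_n,\qquad L_{n+1}\subset L_n\cap a_n^\perp.
\]
So the process stops: there is a first $m\geq0$ with $R_{m+1}=L_{m+1}$.

\begin{proposition}\label{expansion}
The vectors $a_0,\dots,a_m$ are mutually orthogonal.
Every gradient flow of $\psi\in\cC(X)$ has the form
\begin{equation}\label{exp}
x(t)=\sum_{n=0}^ma_n\log_nt+c+\rho(\log_mt)
\end{equation}
for large $t$, with $\rho$ negligible and $c\in p_1+\dots+p_{m+1}+L_{m+1}$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{drift}, and then Lemma~\ref{dynamics} to $\Phi_1,\dots,\Phi_{m+1}$ in turn.
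This gives \eqref{exp}.
We have seen that $a_1,\dots,a_m$ are mutually orthogonal.
Since $\langle\nabla\Phi_1,a_0\rangle\equiv0$, the function $\langle x(t)-ta_0,a_0\rangle$ converges, so they are also orthogonal to $a_0$.
\end{proof}

\subsection{Main Theorem}
We return to $(T,\Theta)$ and prove the following general form of Theorem~\ref{main}.
Let $\cK$ be the set of all $\kappa'\in\R^V$ with $\kappa'(U)\geq\phi(U)$ for every $U\subset V$, and with $\kappa'(V)=\phi(V)$ in the Euclidean case.

\begin{theorem}\label{MainTheorem}
Let $(T,\Theta)$ be a weighted triangulation of a closed surface satisfying \eqref{C1}, and let $\bar K$ be as in Subsection~2.3.
There are mutually orthogonal vectors $a_0\in\R^V$ and $a_1,\dots,a_m\in\Q^V\setminus\{0\}$ such that every solution of \eqref{flow} has the form \eqref{exp}, with $c\in\R^V$ and $\rho$ negligible.
Moreover, the following hold.
\begin{enumerate}
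\item The curvature converges to $\kappa:=\bar K-a_0$, which is the point of $\cK$ nearest to $\bar K$.
\item Every angle converges, to a limit independent of the initial metric.
\item In the hyperbolic case, there is a largest subset $Z$ of $V$ that maximizes $\phi(U)-\bar K(U)$.
The radii converge in $\R^V_{\geq0}$, and their limit is independent of the initial metric and vanishes exactly on $Z$.
\item In the hyperbolic case, if $\bar K\in\cK$, then $m\leq1$ and $c$ is independent of the initial metric.
\end{enumerate}
\end{theorem}
\begin{proof}
The expansion is Proposition~\ref{expansion} for the potential \eqref{potential}; the rationality of the $a_n$ is proved below.
If $m=0$, we put $a_1:=0$.
Then in all cases $a_1\in R_1^\circ$ and
\begin{equation}\label{first}
x(t)=ta_0+a_1\log t+p_1+\zeta(t)+o(1),\qquad\zeta(t)\in L_1,\quad\zeta(t)=o(\log t).
\end{equation}
In the hyperbolic case, $a_0\leq0$ by \eqref{bounded}.

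\emph{Proof of} (1).
Differentiating \eqref{exp} gives $K\to\kappa$, so $\kappa\in\cK$ by Proposition~\ref{thurston}.
Call a set $U$ \emph{tight} if $\kappa(U)=\phi(U)$.
For $d\leq0$ and any $\kappa'\in\R^V$, we have $\langle\kappa',d\rangle=-\int_{-\infty}^0\kappa'(\{d<\lambda\})\,d\lambda$.
Applying Proposition~\ref{thurston} along a ray $y+sd$ with $y\in\Omega$, we find
\begin{equation}\label{lovasz}
\psi^\infty(d)+\langle a_0,d\rangle=\int_{-\infty}^0(\kappa-\phi)(\{d<\lambda\})\,d\lambda.
\end{equation}
In the Euclidean case, adding a constant vector to $d$ changes neither the left-hand side nor $\langle\kappa'-\kappa,d\rangle$ for $\kappa'\in\cK$, so the restriction $d\leq0$ is harmless.
The left-hand side of \eqref{lovasz} vanishes at $d=a_0$.
Hence the sublevel sets of $a_0$ occurring in the integral are tight.
It follows that $\langle\kappa'-\kappa,a_0\rangle\leq0$ for all $\kappa'\in\cK$, which is (1).

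\emph{The cone $R_1$.}
Let $\mathcal N$ be the zero set of the nonnegative sublinear function $\psi^\infty+\langle a_0,\cdot\rangle$.
It is a convex cone containing $a_0$.
By \eqref{Phi1}, $\xi\in R_1$ if and only if $d:=a_0+\ve\xi\in\mathcal N$ for all small $\ve>0$.
In particular $\mathcal N\subset R_1$.

In the hyperbolic case, Proposition~\ref{exist} gives $\partial\psi/\partial x_v=2\pi-\bar K_v$ at every point $x\leq0$ with $x_v=0$.
Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum.
Convexity then yields
\[
\psi^\infty(d)\geq\psi^\infty(d\wedge0)+\sum_{v:\,d_v>0}(2\pi-\bar K_v)d_v.
\]
For small $\ve$, the inequality $d_v>0$ forces $a_{0,v}=0$, so $\langle a_0,d\rangle=\langle a_0,d\wedge0\rangle$.
Thus $d\in\mathcal N$ implies $d\leq0$.
Together with \eqref{lovasz}, this proves the following description.
\begin{itemize}
\item[($*$)] A vector $\xi$ lies in $R_1$ if and only if, for all small $\ve>0$, the vector $d=a_0+\ve\xi$ has the following property.
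In the Euclidean case, every set $\{d<\lambda\}$ is tight.
In the hyperbolic case, $d\leq0$ and every set $\{d<\lambda\}$ with $\lambda\leq0$ is tight.
\end{itemize}

\emph{Rationality.}
The condition in ($*$) depends only on the ordering of the numbers $\xi_v$ and $0$.
So $R_1$ is a finite union of rational polyhedral cones.
By \eqref{weights}, each $\tau_j$ is built from rational linear forms by maxima, sums and rational multiples, and so are its iterated directional derivatives.
Hence, if $R_n$ is a finite union of rational polyhedral cones, then $\Pi_n$ is a finite union of rational polyhedra.
Its least-norm point $a_n$ is then rational, and by \eqref{nextR} the cone $R_{n+1}$ is again such a union.

\emph{Proof of} (2).
Recession functions are additive and never equal $-\infty$.
We may therefore apply Lemma~\ref{limit} twice to each $\psi_f$ and define $g_f:=(\psi_f^{\iota_fa_0})^{\iota_fa_1}$.
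The sum $\sum_fg_f\circ\iota_f$ differs from $\Phi_1^{a_1}$ by a linear function, and $\Phi_1^{a_1}$ is invariant under $L_1$ by Lemma~\ref{split}.
Since each $g_f$ is convex, $D^2g_f$ annihilates $\iota_fL_1$, so $\nabla g_f$ is invariant under $\iota_fL_1$.
Now \eqref{first} and two applications of \eqref{limG} show that the angles $-\nabla\psi_f(\iota_fx(t))$ converge to $-\nabla g_f(\iota_fp_1)$.

\emph{Proof of} (3).
Put $Z:=\{a_0+\ve a_1<0\}$ for small $\ve>0$.
By ($*$), $Z$ is tight, and it contains the support of $a_0$.
For every $U$ we have
\[
(\phi-\bar K)(U)\leq(\kappa-\bar K)(U)=-a_0(U)\leq-a_0(V),
\]
with equality throughout for $U=Z$.
So $Z$ is a maximizer and every maximizer is tight.
For $v\in Z$, \eqref{first} gives $r_v(t)\to0$.

Let $v\notin Z$. Then $a_{0,v}=a_{1,v}=0$.
By ($*$), the linear function $\xi\mapsto\xi_v$ is nonpositive on $R_1$.
It vanishes at $a_1\in R_1^\circ$, so it vanishes on $L_1$.
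Hence $x_v(t)\to p_{1,v}$, and $p_{1,v}<0$ by \eqref{bounded}.
Finally, if $U$ is tight, then $-\one_U\in\mathcal N\subset L_1$ by \eqref{lovasz}, so $U\subset Z$.

\emph{Proof of} (4).
Here $a_0=0$, $\Phi_1=\psi$ and $R_1\subset\R^V_{\leq0}$.
If $m=0$, then $L_1=R_1=\{0\}$ and $c=p_1$.
Suppose that $m\geq1$, and fix $d\in\Pi_1$ and $y\in\Omega$.
By Proposition~\ref{hessian}, the mixed second derivatives of $\psi$ are nonpositive on $\Omega$.
Therefore, for $s\geq0$,
\[
\psi(y+s(a_1\vee d))+\psi(y+s(a_1\wedge d))\leq\psi(y+sa_1)+\psi(y+sd).
\]
Dividing by $s$ and letting $s\to\infty$, we see that $a_1\vee d$ and $a_1\wedge d$ lie in $R_1$.
Subtracting $2g(y)$ instead and using $h\geq0$, we get $h(y+s(a_1\vee d))=O(e^{-s})$.
For $\ve>0$, the vector $(a_1\vee d)+\ve d$ lies in $R_1^\circ$, and $h$ is nonincreasing in the direction $d$.
So this vector lies in $\Pi_1$, and hence so does $a_1\vee d$.
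Since $a_1\leq a_1\vee d\leq0$, the minimality of $a_1$ gives $d\leq a_1$.

By \eqref{nextR}, every $\xi\in R_2$ therefore satisfies $\xi\leq0$ and $\langle a_1,\xi\rangle=0$.
As $\xi$ is supported in $Z=\{a_1<0\}$, it vanishes.
Thus $L_2=\{0\}$, $m=1$ and $c=p_1+p_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and of Theorem~\ref{sharp}\,(1)]
Apply Theorem~\ref{MainTheorem} with $\bar K=0$.
Differentiating \eqref{exp} gives \eqref{curv}.
If $\chi(S)=0$, exponentiating \eqref{exp} gives \eqref{radii}.
If $\chi(S)<0$, then $r_v=2\operatorname{artanh}e^{x_v}$, and by \eqref{bounded} there are two possibilities.
Either all $a_{n,v}$ vanish and $x_v$ converges to a negative number, or the first nonzero $a_{n,v}$ is negative and $r_v=2e^{x_v}(1+O(e^{2x_v}))$.
In both cases \eqref{radii} follows.

In the borderline case $0\in\cK$, so $\kappa=0$.
If $m$ were zero, every flow would converge in $\R^V_{>0}$, contrary to Theorem~\ref{CLT}.
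If $\chi(S)<0$, then $Z=Z_T$, and the remaining claims follow from (3) and (4) with $\nu_z=-a_{1,z}$.
\end{proof}

\begin{remark}
The exponents can be computed without solving the flow.
The vector $\kappa$ is determined by $\phi$, the cone $R_1$ by ($*$), and the $\tau_j$ by \eqref{weights}.
Each $a_n$ then minimizes the norm on the polyhedron $\Pi_n$, and Lemma~\ref{successor} supplies the data for the next step.

For example, let $\chi(S)<0$ and $Z_T=\{z\}$ in the borderline case, so that $\nu_z=-1/\tau(-\one_z)$.
Suppose that $z$ has degree three and that the edges at $z$ have weights in $(0,\pi/2)$.
Then $\nu_z=1$ if the surrounding edges have the weights $\pi/3,\pi/3,\pi/3$, and $\nu_z=2$ if they have the weights $\pi/2,\pi/2,0$.
If $z$ has degree four and all eight edges of its star have weight $\pi/2$, then $\nu_z=1/2$.
\end{remark}

\subsection{Examples of arbitrary depth}
It remains to prove Theorem~\ref{sharp}\,(2).
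As in the zig-zag example of \cite[\S2]{HKKP}, each further logarithm comes from a constraint that is active but has a vanishing Lagrange multiplier.

Let $\cT$ be a finite rooted tree that is \emph{binary}, meaning that every node has at most two children.
For a node $z$, let $z^*$ be its parent, and let $D_z$ be the set consisting of $z$ and its descendants.
We say that a semistable $\Phi$ has \emph{type $\cT$} if $L$ can be identified with $\R^\cT$, carrying a multiple of the standard inner product, so that the following hold.
\begin{enumerate}
\item[(a)] $R=\{d\mid d_z\leq d_{z^*}\text{ for every node $z$ other than the root}\}$.
\item[(b)] To each $j\in J'$ there correspond a node $z$ and a proper ancestor $u$ of $z$ such that $\langle\alpha_j,d\rangle$ is a nonzero multiple of $d_z-d_u$ on $L$, and $\tau_j(d)=d_z-d_u$ on $R$. Every pair $(z,z^*)$ occurs.
\end{enumerate}
In this case $R=L$ if $\cT$ has a single node, and otherwise $\Pi$ is defined by the inequalities $d_z\leq d_{z^*}-1$.

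\begin{lemma}\label{realize}
Let $\chi(S)\leq0$, $\bar K=0$, and let $\cT$ be a binary tree.
There is a weighted triangulation of $S$ with weights in $(0,\pi/2)$ for which $\Phi_1$ has type $\cT$.
If $S$ is a torus, one can take $\Theta\equiv\pi/3$, and then $\phi\leq0$.
\end{lemma}
\begin{proof}
Start from a triangulation of $S$ with a single vertex $o$, obtained by adding diagonals to the standard polygon.
To \emph{insert} a vertex $z$ in a triangle $f_z$ is to join it to the three corners of $f_z$.
If $S$ is a torus, let $o$ be the root of $\cT$ and insert its children in distinct triangles.
Otherwise, insert the root in one triangle, so that $o\notin\cT$.
Then insert every further node in a triangle created by its parent, using distinct triangles for distinct children.
Each corner of $f_z$ is $o$ or an ancestor of $z$, and $z^*$ is one of them.

First let $\Theta\equiv\pi/3$.
Before the insertions, $\phi(\emptyset)=0$ and $\phi(\{o\})=2\pi\chi(S)$.
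By \eqref{phi}, inserting $z$ leaves $\phi(U)$ unchanged if $z$ is added to $U$.
Otherwise it lowers $\phi(U)$ by $2\pi/3$ for each corner of $f_z$ in $U$.
Hence $\phi(U)\leq0$, with equality if and only if $U$ is a union of sets $D_z$.
On the torus we keep these weights, so that $\kappa=0$.

If $\chi(S)<0$, we perturb the weights.
The sides $e_f$ with $f\in F^1_{D_z}$ are exactly the three sides of $f_z$, so $\phi(D_z)$ is the sum of their weights minus $\pi$.
When a vertex is inserted, the weight sums of the three new triangles depend on the three new weights through an invertible affine map.
Proceeding from the root, we can thus choose weights $\pi/3+O(\ve)$ with $\phi(D_z)=\ve|D_z|$ for all $z\in\cT$.
No edge joins two disjoint sets $D_z$, so $\phi(U)=\ve|U|$ for every union $U$ of such sets.
For small $\ve>0$, all other sets still have $\phi(U)<0$.
Hence $\kappa=\ve\one_\cT$.

In both cases the tight sets are the unions of sets $D_z$.
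So ($*$) gives (a), where $\R^\cT$ is embedded in $\R^V$ by $d_o=0$ if $\chi(S)<0$.
All entries of $G$ are positive, so $(Gk)_l/\sqrt P$ is bounded between positive constants.
Each nonzero $w^\pm_{ij}$ therefore has the piecewise linear function $-|d_i\pm d_j|$.
By \eqref{limH}, the terms of $D^2\Phi_1$ indexed by $J'$ are the terms $w^-$ of the edges joining two distinct nodes of $\cT$.
This gives (b).
\end{proof}

\begin{lemma}\label{lift}
For every binary tree $\cT'$ there is a binary tree $\cT$ with more than one node such that the successor of any function of type $\cT$ has type $\cT'$.
\end{lemma}
\begin{proof}
Let $N$ be a large integer.
Put $H(u):=N$ for the root $u$ of $\cT'$, and give the children of any node $u$ distinct values of $H$ from $\{H(u)-1,H(u)-2\}$.
Put $Q(u):=2(N-H(u))$.
These numbers do not depend on $N$, so we may assume that $H\geq5Q+2$ at every node.

We replace $u$ by a \emph{cluster} of nodes, each carrying an integer height $\eta$.
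The cluster consists of a descending path with the heights $H,H-1,\dots,Q-H$, and of $2Q$ leaves with the pairwise distinct heights
\[
-(Q+i),\quad-(H-Q-2i)\qquad(0\leq i<Q).
\]
Each leaf is attached to the node of the path that is one unit higher.
The cluster has $2H+Q+1=2N+1$ nodes.
Its heights add up to zero, since the path contributes $\sum_{i<Q}(H-i)$ and the leaves contribute the negative of this.
If $u'$ is a child of $u$, we attach the top of the cluster of $u'$ to the node of height $H(u')+1$ in the path of $u$.
The result is a binary tree $\cT$ with $\eta_z=\eta_{z^*}-1$ for every node $z$ other than the root.

Put $\mu_z:=-\eta(D_z)$.
Since $\eta(\cT)=0$, summation by parts gives
\[
\langle\eta,\xi\rangle=\sum_{z\neq\mathrm{root}}\mu_z(\xi_{z^*}-\xi_z)\qquad(\xi\in\R^\cT).
\]
Whole clusters contribute nothing to $\mu_z$, so $\mu_z=0$ if $z$ is the top of a cluster.
For every other node $\mu_z>0$.
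Indeed, if $\eta_z>0$, then $\mu_z$ is the sum of the heights above $z$ in its path.
If $\eta_z\leq0$, the part of $D_z$ in the cluster of $z$ has nonpositive heights, not all zero.

It follows that $\eta$ is the point of least norm in $\Pi$.
By \eqref{nextR}, the cone of the successor consists of the vectors $\xi$ that are constant on each cluster and satisfy $\xi_z\leq\xi_{z^*}$ at each top other than the root.
All clusters have the same size, so this is condition (a) for $\cT'$.
The set $J_\eta$ consists of the indices corresponding to pairs $(z,z^*)$.
Among these, $\alpha_j$ is orthogonal to the new cone exactly when $z$ is not a top.
Lemma~\ref{successor} now gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\,(2)]
Apply Lemma~\ref{lift} $m$ times, starting from the tree with one node, and realize the resulting tree by Lemma~\ref{realize}.
Then $R_n\neq L_n$ for $n\leq m$ and $R_{m+1}=L_{m+1}$, so the depth is $m$.
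On the torus, $\phi\leq0$ and $\phi(\{z\})=0$ for every leaf $z$, so we are in the borderline case.
\end{proof}

\begin{remark}
Four vertices suffice for depth two.
On the torus, let the root $o$ have the children $u$ and $v$, and let $v$ have one child $z$.
In the order $(o,u,v,z)$ we find $a_1=(1,0,0,-1)$ and $a_2=(1,-3,1,1)/4$.
Up to constant factors, the four radii are therefore asymptotic to
\[
t(\log t)^{1/4},\qquad(\log t)^{-3/4},\qquad(\log t)^{1/4},\qquad t^{-1}(\log t)^{1/4}.
\]
Flows lift to finite covers and the depth does not depend on the initial metric, so every depth also occurs for simplicial triangulations of the torus.
\end{remark}

\end{document}
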